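\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\opens}[1]{\mathcal{O}(#1)}
\newcommand{\Patch}{\mathsf{Patch}}
\newcommand{\Scott}{\mathsf{Scott}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\SpecPt}{\mathsf{SpecPt}}
\newcommand{\Sharp}{\mathsf{Sharp}}
\newcommand{\cl}[1]{\mathbf{c}(#1)}
\newcommand{\op}[1]{\mathbf{o}(#1)}
\newcommand{\up}{{\uparrow}}
\newcommand{\is}{\mathrel{:\equiv}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\Srel}{\mathrel{S}}

\title{A Short Predicative Proof of the\\ Universal Property of the Patch Locale}
\author{Claude}
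\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, in constructive and predicative univalent foundations,
that the Scott-continuous nuclei on a spectral locale form the frame of its
Stone coreflection. This is the main theorem of Tosun's thesis. We regard such a
nucleus as a preorder on the small lattice of compact opens. Joins then become
transitive closures, and the rest follows from elementary calculations familiar
from the theory of lattice congruences. The proof needs no adjoint functor
theorem, Heyting implication, prenuclei, perfect maps or Stone duality, and it
quotes no result about nuclei. As an application, we recover Tosun's
correspondence between the sharp elements of a Scott domain and the points of
the patch of its Scott locale.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the constructive and predicative proof
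that Stone locales form a coreflective subcategory of spectral locales, with the
coreflector given by Scott-continuous nuclei.

\paragraph{The patch locale}
The patch of a spectral locale $A$ is obtained by making every compact open of
$A$ clopen. Escard\'o~\cite{Esc99,Esc01} showed that its opens can be taken to
be the Scott-continuous nuclei on $A$. The resulting locale $\Patch(A)$ is
Stone, and it comes with a spectral map $\varepsilon$ to $A$ through which every
spectral map from a Stone locale $X$ factors uniquely:
\[
\begin{tikzcd}
 & \Patch(A) \arrow[d,"\varepsilon"] \\
 X \arrow[r,"f"'] \arrow[ur,dashed,"\bar f"] & A
\end{tikzcd}
\]

\paragraph{Predicativity}
Escard\'o's argument takes place inside the frame of all nuclei, for which no
predicative construction is known. Arrieta, Escard\'o and Tosun~\cite{AET},
following~\cite{TE}, proved the theorem in univalent foundations without
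resizing axioms. Their proof occupies Chapter~5 of Tosun's thesis~\cite{Tos},
where the main theorem is found in \S5.4.3. It computes with nuclei as
endofunctions of a large frame, and to do so it first develops predicative
versions of right adjoints, Heyting implications and perfect maps.

\paragraph{Nuclei as preorders}
We compute instead with the relation $a\le j(b)$ between \emph{compact} opens.
This relation determines the Scott-continuous nucleus $j$, and the relations
that arise are exactly the preorders that extend $\le$ and are compatible with
$\wedge$ and $\vee$. Once this is known, the nucleus axioms and Scott continuity
need not be checked again for meets, joins or open nuclei. Size is no longer an
issue either, because the compact opens form a small type.

\subsection{Overview and summary of contributions}

Our contribution is the proof. The theorem is due to the authors named above,
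and the lattice calculations are adapted from classical ones, which we credit in
Section~\ref{sec:related}. The sections are as follows.
\begin{description}[leftmargin=!,labelwidth=22mm,itemsep=1pt]
\item[Section~\ref{sec:foundations}:] We fix the setting and the definitions.
\item[Section~\ref{sec:frame}:] We identify Scott-continuous nuclei with
  compatible preorders and show that these form a frame.
\item[Section~\ref{sec:patch}:] We show that this frame is Stone and prove its
  universal property. This completes the proof of the main theorem
  (Theorem~\ref{thm:main}).
\item[Section~\ref{sec:sharp}:] We deduce the description of sharp elements as
  points of patch.
\item[Section~\ref{sec:conclusion}:] We compare the proof with earlier ones.
\end{description}

\section{Foundations}\label{sec:foundations}

Our setting and definitions are those of~\cite{Tos}. We use Martin-L\"of type
theory with univalence and propositional truncation~\cite{HoTT}, and with no
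excluded middle, choice or resizing. A universe $\UU$ is fixed. A type is
\emph{small} if it is equivalent to one in $\UU$, and $\Omega$ is the type of
propositions in $\UU$. Subsets and relations are $\Omega$-valued, and ``some''
and ``or'' are truncated. As in~\cite{Tos}, we assume \emph{set replacement}: a
function from a small type into a set with small identity types has a small
image. We use this only in Lemmas~\ref{lem:stone} and~\ref{lem:scott}.

A \emph{frame} is a poset with carrier in $\UU^+$, an $\Omega$-valued order,
finite meets, and joins of small families over which binary meets distribute. A
locale $X$ is given by a frame $\opens{X}$, and a continuous map $f:X\to Y$ by a
function $f^*:\opens{Y}\to\opens{X}$ preserving finite meets and small joins.
Directed families are small and inhabited.

An open $K$ is \emph{compact} if $K\le\bigvee_i U_i$, for a directed family,
implies $K\le U_i$ for some $i$. The locale is compact if its top open $1$ is.
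An open $C$ is \emph{clopen} if it has a complement $\neg C$, which is then
unique. Compact opens are closed under finite joins. Clopens are closed under
finite meets and joins, and frame homomorphisms preserve their complements. A
\emph{base} is a small family of opens together with an expression of each open
as the join of a directed subfamily.

\begin{definition}
A locale is \emph{spectral} if its compact opens form a small type, are closed
under finite meets, and every open is the join of some directed family of them.
A map $f$ is \emph{spectral} if $f^*$ preserves compact opens. A locale is
\emph{Stone} if it is compact and has some base of clopens.
\end{definition}

\begin{definition}
A \emph{nucleus} on $A$ is an inflationary, idempotent function
$j:\opens{A}\to\opens{A}$ that preserves binary meets, and so is monotone. It is
\emph{Scott-continuous} if it preserves directed joins. Nuclei are ordered
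pointwise.
\end{definition}

The following standard fact makes Stone locales a full subcategory of the
category of spectral locales and spectral maps.

\begin{lemma}\label{lem:stone}
In a Stone locale, an open is compact if and only if it is clopen. Stone locales
are spectral, and so are all continuous maps between them.
\end{lemma}
\begin{proof}
A compact open is a directed join of basic clopens, so it is one of them.
Conversely, let $C$ be clopen and $C\le\bigvee_i U_i$ with the family directed.
Then $\bigvee_i(U_i\vee\neg C)=1$, so $U_i\vee\neg C=1$ for some $i$, whence
$C\le U_i$. Thus the compact opens are closed under finite meets and are
preserved by frame homomorphisms between Stone locales. They form the image of
the base, which is small by set replacement. (Smallness is a proposition by
univalence, so an unspecified base suffices.)
\end{proof}

\paragraph{Convention}
In Sections~\ref{sec:frame} and~\ref{sec:patch}, $A$ is a spectral locale and
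$L$ is its distributive lattice of compact opens, which we identify with its
copy in $\UU$. The letters $a,b,x,y,z$ range over $L$, and $U,V$ over
$\opens{A}$. Each $U$ is the directed join of the $a\le U$, so $U\le V$ can be
tested on those $a$.

\section{The frame of Scott-continuous nuclei}\label{sec:frame}

\subsection{Nuclei as preorders}

\begin{definition}
A \emph{compatible preorder} is a transitive relation $R$ on $L$ that contains
$\le$ and such that $a\R b$ implies $(a\wedge z)\R(b\wedge z)$ and
$(a\vee z)\R(b\vee z)$.
\end{definition}

By transitivity, $a\R b$ and $a'\R b'$ then imply $(a\wedge a')\R(b\wedge b')$
and $(a\vee a')\R(b\vee b')$. Compatible preorders form a poset under inclusion,
by function and propositional extensionality. Its carrier lies in $\UU^+$, and
its order is $\Omega$-valued because $L$ is small.

\begin{lemma}\label{lem:dictionary}
For a Scott-continuous nucleus $j$, let $a\mathrel{R_j}b$ mean $a\le j(b)$. Then
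$j\mapsto R_j$ is an order isomorphism from Scott-continuous nuclei to
compatible preorders.
\end{lemma}
\begin{proof}
The relation $R_j$ contains $\le$ since $j$ is inflationary, and is transitive
since $j$ is monotone and idempotent. If $a\le j(b)$, then
$a\wedge z\le j(b)\wedge j(z)=j(b\wedge z)$ and
$a\vee z\le j(b)\vee j(z)\le j(b\vee z)$, so $R_j$ is compatible. By Scott
continuity of $j$ and compactness of $a$, the relation $R=R_j$ satisfies
\begin{equation}\label{eq:dictionary}
  a\le j(U)\iff a\R b\le U\text{ for some }b.
\end{equation}
Hence $j\le k$ if and only if $R_j\subseteq R_k$.

Now let $R$ be any compatible preorder. The $a$ satisfying the right-hand side
of~\eqref{eq:dictionary} form an ideal of $L$. Define $j(U)$ to be the join of
this small directed family. Then~\eqref{eq:dictionary} holds by compactness of
$a$. So $j$ is monotone, and testing against compact opens shows that it is
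\begin{itemize}[itemsep=1pt]
\item inflationary, as $a\le U$ gives $a\R a\le U$;
\item idempotent, as $a\R b\le j(U)$ gives $a\R b\R b'\le U$ for some $b'$;
\item meet-preserving, as $a\R b\le U$ and $a\R b'\le V$ give
  $a\R(b\wedge b')\le U\wedge V$;
\item Scott-continuous, as $a\R b\le\bigvee_i U_i$ for a directed family gives
  $a\R b\le U_i$ for some $i$.
\end{itemize}
Finally, \eqref{eq:dictionary} for compact $U$ says that $R_j=R$.
\end{proof}

\subsection{Meets and joins}

A \emph{chain} from $a$ to $b$, for a small family $(R_i)$ of compatible
preorders, is a list $a=x_0,\dots,x_n=b$ in $L$ such that, for each $k<n$,
either $x_k\le x_{k+1}$ or $x_k\mathrel{R_i}x_{k+1}$ for some $i$. The existence
of such a chain is a small proposition.

\begin{lemma}\label{lem:frame}
Compatible preorders form a frame. Finite meets are intersections, and
$\bigvee_i R_i$ relates $a$ to $b$ if and only if there is some chain from $a$
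to $b$.
\end{lemma}
\begin{proof}
The claim about meets is immediate. Chains can be concatenated, and they are
sent to chains by $(-)\wedge z$ and $(-)\vee z$. So they define a compatible
preorder, which is clearly the least one containing every $R_i$.

For distributivity we must show that
$S\cap\bigvee_i R_i\subseteq\bigvee_i(S\cap R_i)$. Suppose that $a\Srel b$ and
that $x_0,\dots,x_n$ is a chain from $a$ to $b$ for $(R_i)$. Put
$y_k\is(x_k\wedge a)\vee b$. Then $y_0,\dots,y_n$ is a chain from $a\vee b$ to
$b$ for $(R_i)$. Each of its steps also lies in $S$, because
\[
  y_k\le(a\vee b)\Srel b\le y_{k+1}.
\]
Hence $a,y_0,\dots,y_n$ is a chain from $a$ to $b$ for $(S\cap R_i)$.
\end{proof}

By these two lemmas, the Scott-continuous nuclei on $A$ form a frame. We write
$\Patch(A)$ for the corresponding locale, and we identify each such nucleus $j$
with $R_j$.

\section{The patch locale}\label{sec:patch}

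\subsection{Closed and open preorders}

For an open $U$ and a compact open $b$, define relations on $L$ by
\[
  x\mathrel{\cl U}y\ \is\ (x\le U\vee y),
  \qquad\qquad
  x\mathrel{\op b}y\ \is\ (x\wedge b\le y).
\]
These are the inverse images of $\le$ under $U\vee(-)$ and $(-)\wedge b$. Both
maps preserve $\wedge$ and $\vee$, so both relations are compatible preorders.
The first corresponds to the \emph{closed nucleus} $U\vee(-)$, which is
Scott-continuous because it preserves inhabited joins.

\begin{lemma}\label{lem:counit}
The function $U\mapsto\cl U$ is a frame homomorphism. It therefore defines a
continuous map $\varepsilon:\Patch(A)\to A$.
\end{lemma}
\begin{proof}
It preserves finite meets by distributivity in $\opens{A}$. For a nucleus $j$,
we have $U\vee(-)\le j$ if and only if $U\le j(0)$. Hence
$\cl{\bigvee_i U_i}$ has the same upper bounds as the family of all $\cl{U_i}$.
\end{proof}

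\begin{lemma}\label{lem:base}
The preorders $\cl a$ and $\op a$ are complements, and every compatible preorder
$R$ satisfies
\begin{equation}\label{eq:base}
  R=\bigvee_{a\R b}\cl a\cap\op b.
\end{equation}
\end{lemma}
\begin{proof}
Suppose $a\R b$. If $x\le a\vee y$ and $x\wedge b\le y$, then
\[
  x\ \le\ \bigl((x\wedge a)\vee y\bigr)\ \R\ \bigl((x\wedge b)\vee y\bigr)\ =\ y.
\]
So $\cl a\cap\op b\subseteq R$. Since $\cl a\cap\op b$ relates $a$ to $b$,
equation~\eqref{eq:base} follows. Taking $b=a$ and $R$ to be the bottom preorder
$\le$ shows that $\cl a\cap\op a$ is the bottom element. Lastly,
$1\mathrel{\op a}a\mathrel{\cl a}0$, and a compatible preorder that relates $1$
to $0$ is the top element.
\end{proof}

\subsection{Patch is Stone}

\begin{lemma}\label{lem:patch-stone}
The locale $\Patch(A)$ is Stone, and $\varepsilon$ is a spectral map.
\end{lemma}
\begin{proof}
If a directed join $\bigvee_i R_i$ is the top element, there is a chain from $1$
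to $0$. Its finitely many steps lie in a single $R_i$, which is then the top
element. So $\Patch(A)$ is compact. By Lemma~\ref{lem:base}, the finite joins of
the clopens $\cl a\cap\op b$, indexed by lists over $L\times L$, form a base.
Each $\varepsilon^*(a)=\cl a$ is clopen, and so compact by
Lemma~\ref{lem:stone}.
\end{proof}

\subsection{The universal property}

The argument needs no assumption on the domain of the map to be factored.

\begin{theorem}\label{thm:ump}
Let $X$ be any locale. A continuous map $f:X\to A$ factors through $\varepsilon$
if and only if $f^*(a)$ is clopen for every compact open $a$. The factorization
is unique.
\end{theorem}
\begin{proof}
Suppose $\varepsilon\circ\bar f=f$. Then $f^*(a)=\bar f^*(\cl a)$ has the
complement $\bar f^*(\op a)$, and~\eqref{eq:base} forces
\begin{equation}\label{eq:lift}
  \bar f^*(R)=\bigvee_{a\R b}\delta(a,b),
  \qquad\text{where}\quad \delta(a,b)\is f^*(a)\wedge\neg f^*(b).
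\end{equation}
Conversely, suppose that each $f^*(a)$ is clopen, and define a monotone function
$\bar f^*$ by the small join~\eqref{eq:lift}. The clopens of $X$ form a Boolean
algebra, so
\begin{gather}
  \delta(a,b)=0\ \text{ if }a\le b,
  \qquad \delta(x,z)\le\delta(x,y)\vee\delta(y,z),\label{eq:triangle}\\
  \delta(a,b)\wedge\delta(a',b')=\delta(a\wedge a',\,b\vee b').\label{eq:meet}
\end{gather}

\emph{Joins.} Given a chain from $a$ to $b$ for $(R_i)$, we have
$\delta(a,b)\le\bigvee_{k<n}\delta(x_k,x_{k+1})$ by~\eqref{eq:triangle}. Each
term is $0$ or lies below some $\bar f^*(R_i)$. Hence
$\bar f^*(\bigvee_i R_i)\le\bigvee_i\bar f^*(R_i)$.

\emph{Finite meets.} The top is preserved since $\delta(1,0)=1$. If $a\R b$ and
$a'\Srel b'$, then both $R$ and $S$ relate $a\wedge a'$ to $b\vee b'$.
So~\eqref{eq:meet} and distributivity in $\opens{X}$ give
$\bar f^*(R)\wedge\bar f^*(S)\le\bar f^*(R\cap S)$.

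\emph{Commutativity.} If $a\le U\vee b$, then $\delta(a,b)\le f^*(U)$. If
$a\le U$, then $a\mathrel{\cl U}0$ and $\delta(a,0)=f^*(a)$. Hence
$\bar f^*(\cl U)=f^*(U)$.
\end{proof}

\begin{theorem}[{\cite[\S5.4.3]{Tos}, \cite{AET}}]\label{thm:main}
For every spectral locale $A$, the Scott-continuous nuclei on $A$ form the frame
of a Stone locale $\Patch(A)$, and closed nuclei define a spectral map
$\varepsilon:\Patch(A)\to A$. For every spectral map $f:X\to A$ from a Stone
locale, there is a unique continuous map $\bar f:X\to\Patch(A)$ with
$\varepsilon\circ\bar f=f$. Thus Stone locales form a coreflective subcategory
of spectral locales and spectral maps.
\end{theorem}
\begin{proof}
The first sentence was proved in
Lemmas~\ref{lem:dictionary}--\ref{lem:patch-stone}. By Lemma~\ref{lem:stone},
each compact open $f^*(a)$ is clopen, so Theorem~\ref{thm:ump} applies, and the
resulting map $\bar f$ is spectral.
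\end{proof}

\section{Sharp elements as points of patch}\label{sec:sharp}

For completeness, we also derive the main application given
in~\cite[\S6.6]{Tos}.

A \emph{dcpo} $D$ is a poset with carrier in $\UU^+$, an $\Omega$-valued order
$\sqsubseteq$ and directed joins. Its \emph{finite} elements are defined as
compact opens were. It is a \emph{Scott domain} if
\begin{itemize}[itemsep=1pt]
\item the finite elements form a small type, and each element is the directed
  join of the finite elements below it;
\item it has a least element $\bot$ and joins of bounded small families;
\item it is decidable whether two finite elements have an upper bound.
\end{itemize}
An element $x$ is \emph{sharp}~\cite{dJ} if $c\sqsubseteq x$ is decidable for
all finite $c$. A subset of $D$ is \emph{Scott open} if it is upward closed and
contains a member of each directed family whose join it contains. Scott opens
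are closed under finite intersections and small unions. A \emph{point} of a
locale is a map into it from the terminal locale, whose frame is $\Omega$.

\begin{lemma}\label{lem:scott}
The Scott opens of a Scott domain $D$ form the frame of a spectral locale
$\Scott(D)$, whose compact opens are the finite unions of sets $\up c$ with $c$
finite. The formula $p_x^*(U)\is(x\in U)$ defines an equivalence $x\mapsto p_x$
from $D$ to the type of points of $\Scott(D)$.
\end{lemma}
\begin{proof}
For finite $c$, the set $\up c$ is Scott open and compact. Every Scott open
satisfies
\begin{equation}\label{eq:scott}
  U=\bigcup\{\up c\mid c\in U\text{ finite}\}.
\end{equation}
So inclusion can be tested on finite elements and is small, and the compact
opens are as stated. They form a small type by set replacement. They are closed
under finite meets, since $D=\up\bot$, and since for finite $b,c$ the set
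$\up b\cap\up c$ is either empty or $\up(b\sqcup c)$ with $b\sqcup c$ finite.

Each $p_x$ is clearly a point. Given any point $p$, let $F$ consist of the
finite $c$ for which $p^*(\up c)$ holds. By~\eqref{eq:scott}, $p^*(U)$ holds if
and only if some element of $F$ lies in $U$. Taking $U=D$, and then
$U=\up b\cap\up c$ with $b,c\in F$, shows that $F$ is directed. Its join $x$
satisfies $p_x=p$, by Scott openness. No other element does, since $p_x$
determines the finite elements below $x$.
\end{proof}

\begin{corollary}
For every Scott domain $D$, the following types are equivalent: the sharp
elements of $D$, the spectral points of $\Scott(D)$, the points of
$\Patch(\Scott(D))$, and the spectral points of $\Patch(\Scott(D))$.
\end{corollary}
\begin{proof}
The terminal locale is compact, and its clopens are the decidable propositions.
These form a base, so it is Stone. By Lemma~\ref{lem:stone}, a point $p_x$ is
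therefore spectral if and only if $x\in K$ is decidable for every compact open
$K$. By Lemma~\ref{lem:scott}, this says that $x$ is sharp. By
Theorem~\ref{thm:ump}, it also says that $p_x$ factors, uniquely, through
$\varepsilon$. Finally, all points of a Stone locale are spectral by
Lemma~\ref{lem:stone}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary}

The table shows what replaces each step of the proof in~\cite{Tos,AET}.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.19\textwidth}p{0.46\textwidth}p{0.27\textwidth}@{}}
\toprule
Step & Earlier proof & This proof\\
\midrule
Meets, smallness & separate lemmas on nuclei and Scott continuity
  & intersection and inclusion\\
Joins & composites of prenuclei, then the nucleus axioms and Scott continuity
  for their join & transitive closure\\
Open nuclei & adjoint functor theorem, Heyting implication, a continuity
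  criterion & the relation $x\wedge b\le y$\\
Base & decomposition of an arbitrary nucleus as a join over all opens, quoted
  from \cite[II.2.7]{Joh} & the calculation in Lemma~\ref{lem:base}\\
Compactness & perfect maps, the way-below relation, pointwise directed joins
  & chains are finite\\
Continuity of $\bar f$ & a right adjoint built from $f_*$, whose Scott
  continuity rests on spectral maps being perfect
  & triangle inequality~\eqref{eq:triangle}\\
\bottomrule
\end{tabular}
\end{center}

The price for all of these is Lemma~\ref{lem:dictionary}. Unlike the development
in~\cite{Tos}, the present proof has not been machine-checked.

\subsection{Related work}\label{sec:related}

\paragraph{Nuclei}
The theorem, the base in~\eqref{eq:base} and the formula~\eqref{eq:lift} all
appear, in the language of nuclei, in the work of Escard\'o, Arrieta and
Tosun~\cite{Esc99,Esc01,TE,AET,Tos}. Our chains are the relational counterpart
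of Escard\'o's finite composites~\cite{Esc98}. Lemma~\ref{lem:dictionary} is an
instance of Scott's representation of continuous functions by approximable
relations between finite elements~\cite{Sco}.

\paragraph{Congruence frames}
Compatible preorders are a one-sided form of lattice congruences, and our
calculations are adapted from that subject. The distributivity argument in
Lemma~\ref{lem:frame} is that of Funayama and Nakayama~\cite{FN}.
Lemma~\ref{lem:base} corresponds to the description of principal congruences of
a distributive lattice by Gr\"atzer and Schmidt~\cite{GS}. It is also known that
the congruence frame of a distributive lattice freely adjoins complements to it.
See Madden~\cite{Mad}, Manuell~\cite{Man}, and Schauerte and Frith~\cite{SF},
who treat the more general $\kappa$-frames and partial frames without regard to
predicativity. The point of this paper is that, for a small lattice, these
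arguments need nothing beyond lists, and that together with
Lemma~\ref{lem:dictionary} they replace the whole predicative theory of nuclei
used in~\cite{Tos,AET}.

\paragraph{Presentations}
A Stone coreflection of $A$ can also be obtained from the ideals of the free
Boolean algebra on $L$, which has constructive descriptions due to
Peremans~\cite{Per} and to Cederquist and Coquand~\cite{CC}. To reach
Theorem~\ref{thm:main} by that route, one must still match these ideals with
nuclei. This amounts to Lemma~\ref{lem:dictionary} together with a proof that
congruences of $L$ extend uniquely to the Boolean algebra. Our proof neither
constructs that algebra nor needs the extension property. Coquand and
Zhang~\cite{CZ} give a predicative patch construction for stably compact locales
using entailment relations. Kawai~\cite{Kaw} presents the frame of
Scott-continuous nuclei on a stably locally compact formal topology, working in
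constructive set theory with inductively generated covers. These results are
more general than Theorem~\ref{thm:main}; our argument relies on compact opens
and covers only the spectral case.

\begin{thebibliography}{99}
\small
\bibitem{AET} I.~Arrieta, M.\,H.~Escard\'o and A.~Tosun.
The patch topology in univalent foundations. arXiv:2402.03134, 2024.

\bibitem{CC} J.~Cederquist and T.~Coquand.
Entailment relations and distributive lattices.
In \emph{Logic Colloquium '98}, Lecture Notes in Logic 13, 127--139, 2000.

\bibitem{CZ} T.~Coquand and G.-Q.~Zhang.
A representation of stably compact spaces, and patch topology.
\emph{Theoret.\ Comput.\ Sci.} 305 (2003), 77--84.

\bibitem{Esc98} M.\,H.~Escard\'o.
Properly injective spaces and function spaces.
\emph{Topology Appl.} 89 (1998), 75--120.

\bibitem{Esc99} M.\,H.~Escard\'o.
On the compact-regular coreflection of a stably compact locale.
\emph{Electron.\ Notes Theor.\ Comput.\ Sci.} 20 (1999), 213--228.

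\bibitem{Esc01} M.\,H.~Escard\'o.
The regular-locally-compact coreflection of a stably locally compact locale.
\emph{J.\ Pure Appl.\ Algebra} 157 (2001), 41--55.

\bibitem{FN} N.~Funayama and T.~Nakayama.
On the distributivity of a lattice of lattice-congruences.
\emph{Proc.\ Imp.\ Acad.\ Tokyo} 18 (1942), 553--554.

\bibitem{GS} G.~Gr\"atzer and E.\,T.~Schmidt.
Ideals and congruence relations in lattices.
\emph{Acta Math.\ Acad.\ Sci.\ Hungar.} 9 (1958), 137--175.

\bibitem{Joh} P.\,T.~Johnstone.
\emph{Stone Spaces}. Cambridge University Press, 1982.

\bibitem{dJ} T.~de~Jong.
Apartness, sharp elements, and the Scott topology of domains.
\emph{Math.\ Structures Comput.\ Sci.} 33 (2023).

\bibitem{Kaw} T.~Kawai.
Geometric theories of patch and Lawson topologies. arXiv:1709.06403, 2017.

\bibitem{Mad} J.\,J.~Madden.
$\kappa$-frames. \emph{J.\ Pure Appl.\ Algebra} 70 (1991), 107--127.

\bibitem{Man} G.~Manuell.
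\emph{Congruence frames of frames and $\kappa$-frames}.
MSc thesis, University of Cape Town, 2015. arXiv:2201.08897.

\bibitem{Per} W.~Peremans.
Embedding of a distributive lattice into a Boolean algebra.
\emph{Indag.\ Math.} 19 (1957), 73--81.

\bibitem{SF} A.~Schauerte and J.~Frith.
Partial frames, their free frames and their congruence frames.
arXiv:2211.16052, 2022.

\bibitem{Sco} D.\,S.~Scott.
Domains for denotational semantics.
In \emph{Automata, Languages and Programming}, Lecture Notes in Computer
Science 140, Springer, 1982.

\bibitem{Tos} A.~Tosun.
\emph{Constructive and Predicative Locale Theory in Univalent Foundations}.
PhD thesis, University of Birmingham, 2025. arXiv:2603.01308.

\bibitem{TE} A.~Tosun and M.\,H.~Escard\'o.
Patch locale of a spectral locale in univalent type theory.
\emph{Electron.\ Notes Theor.\ Inform.\ Comput.\ Sci.} 1 (2023).
arXiv:2301.04728.

\bibitem{HoTT} The Univalent Foundations Program.
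\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.
\end{thebibliography}

\end{document}
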